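# A short proof of persistent oscillations in the Rybko–Shlosman–Vladimirov network

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rybko, Shlosman and Vladimirov proved that a closed mean-field priority network at high load $N$ can stay near a cycle forever, so that its law has no limit. We give a short direct proof, which needs no fluid limit theorem, no compactness argument and no exponential moments. It also gives a stronger result: an initial Wasserstein error $\delta$ remains $O(\delta+N^{-1/2})$ for all time, and at load exactly $N$ it eventually drops to $O(N^{-1/2})$.

## 1. Model and result

### The process

A customer in the network of [1] follows one of the routes
$$H\to A\to P\to H,\qquad H\to B\to Q\to H,$$
choosing each with probability $1/2$ at the hub $H$. Classes $A$ and $Q$ share one server, and $B$ and $P$ share another. Classes $P$ and $Q$ have preemptive priority. (In [1], the classes $H,P,Q$ are called $O,AB,BA$.)

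The mean-field version of this network is the nonlinear Markov process $\nabla^N_\infty$ of [1, §3.1]. Divide queue lengths by $N$ and speed up time by $N$. The result is a jump process $X(t)=(H,A,B,P,Q)(t)$ on $(N^{-1}\mathbb Z_+)^5$. Each coordinate jumps by $+1/N$ at $N$ times its arrival rate, and by $-1/N$ at $N$ times its service rate:

| class | arrival rate | service rate | expected service rate |
|---|---|---|---|
| $H$ | $p+q$ | $3\cdot\mathbf 1\{H>0\}$ | $h$ |
| $A$ | $h/2$ | $10\cdot\mathbf 1\{A>0,\ Q=0\}$ | $a$ |
| $B$ | $h/2$ | $10\cdot\mathbf 1\{B>0,\ P=0\}$ | $b$ |
| $P$ | $a$ | $2\cdot\mathbf 1\{P>0\}$ | $p$ |
| $Q$ | $b$ | $2\cdot\mathbf 1\{Q>0\}$ | $q$ |

The last column defines five deterministic functions of time. For example, $p(t)=2\Pr(P(t)>0)$.

The model is symmetric under the simultaneous exchange $A\leftrightarrow B$, $P\leftrightarrow Q$. The cycle $\mathcal C$ of [1, §4.2] is the range of the $2$-periodic Lipschitz curve $c$ given by
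$$c(\psi)=\bigl(0,\ (1-9\psi)_+,\ \psi,\ \min\{8\psi,1-\psi\},\ 0\bigr),\qquad 0\le\psi\le1,$$
with $c(\psi+1)$ obtained from $c(\psi)$ by the exchange.

We write $|\cdot|$ for the $\ell^1$ norm. The Wasserstein distance from the law of $X(t)$ to the point mass at $x$, called $\rho_{KROV}$ in [1], equals $\mathbb E|X(t)-x|$. The mass $\mu=\mathbb E|X(t)|$ is conserved. Load exactly $N$ means $\mu=1$, but we do not assume this.

### The known result

**Theorem A** (the main theorem of [1], §6). *For every $\varepsilon>0$ there are $N_0$, $\varepsilon'>0$, $\alpha>0$ and $E<\infty$ with the following property. Suppose that $N>N_0$, that $\mathbb E|X(0)-x(0)|<\varepsilon'$ for some $x(0)\in\mathcal C$, and that $\mathbb E\,e^{\alpha L(X(0))}<E$. Then there is a moving point $x(t)\in\mathcal C$ with $\mathbb E|X(t)-x(t)|<\varepsilon$ for all $t>0$, and the law of $X(t)$ has no limit as $t\to\infty$.*

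Here $L$ is a particular function of linear growth, whose form we will not need.

The theorem shows that the Poisson Hypothesis can fail with exponential service times. A counterexample with specially chosen service times is given in [2], and the hypothesis is proved at low load in [3].

The only proof of Theorem A known to me is the original one [1, §§4–6]. It is an induction in time with four ingredients:

1. a case analysis of a five-dimensional fluid model with non-unique solutions;
2. a uniform attraction theorem for a measure-valued fluid model;
3. convergence of the process to that model on finite time intervals;
4. an exponential moment estimate, uniform in $N$.

### What is new

**Theorem 1.** *There are absolute constants $\varepsilon_0>0$ and $K<\infty$ with the following property. Let $\varphi_0\in\mathbb R$ and $\delta=\mathbb E|X(0)-c(\varphi_0)|$, and suppose that $\delta+N^{-1/2}\le\varepsilon_0$. Then there is a continuous piecewise linear function $\varphi$, with $\varphi(0)=\varphi_0$ and $|\varphi'-1|\le K(\delta+N^{-1/2})$, such that*
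$$\sup_{t\ge0}\ \mathbb E|X(t)-c(\varphi(t))|\le K\bigl(\delta+N^{-1/2}\bigr),\tag{1}$$
$$\limsup_{t\to\infty}\ \mathbb E|X(t)-c(\varphi(t))|\le K\bigl(|\mu-1|+N^{-1/2}\bigr).\tag{2}$$
*The law of $X(t)$ has no weak limit as $t\to\infty$.*

Theorem A follows by taking $\varepsilon'=N_0^{-1/2}=\frac12\min\{\varepsilon_0,\varepsilon/K\}$. Its exponential moment hypothesis is therefore unnecessary.

The main contribution is the proof, which uses none of the four ingredients above. Conservation of mass alone makes the two priority servers underloaded over every long time interval, whether or not the system is near the cycle. The reflection formula then concentrates their queues for all time at once (Lemma 1). What remains is a calculation with means. Errors grow by at most a constant factor in bounded time (Lemma 2), and they are erased once in every half-cycle (Lemma 3).

The blocking mechanism behind the cycle goes back to [4, 5]. The reflection formula is classical [6, 7], as is its use for time-dependent queues [8]. The paper [1] uses it on finite time intervals, and also contains the idea that underloaded servers synchronize when they empty.

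We use no lemma from [1]. Beyond basic facts about jump processes with bounded rates, we need only the Burkholder–Davis–Gundy inequality [9, Ch. IV]: a càdlàg martingale with $M(0)=0$ satisfies $\mathbb E\sup_{s\le t}|M(s)|^4\le C\,\mathbb E\bigl([M]_t^2\bigr)$.

**Notation.** All constants, including those in $O(\cdot)$, are absolute. Put
$$\kappa=N^{-1/2},\qquad f[s,t]=\int_s^t f,\qquad m(t)=\mathbb EX(t),\qquad m_Y(t)=\mathbb EY(t).$$
We assume throughout that $\kappa\le1/10$ and $\delta\le1$. Since $|\mu-1|\le\delta$, we have $\mu\le2$. The table gives
$$m_H'=p+q-h,\quad m_A'=\tfrac h2-a,\quad m_B'=\tfrac h2-b,\quad m_P'=a-p,\quad m_Q'=b-q.\tag{3}$$

## 2. Removing the randomness

Introduce the scaled workloads $U=Q+A/5$ and $V=P+B/5$ of the two priority servers. Each $Y\in\{P,Q,U,V,H\}$ has drift $\lambda_Y(t)-\gamma_Y\mathbf 1\{Y>0\}$, where
$$\lambda_P=a,\quad\lambda_Q=b,\quad\lambda_U=b+\tfrac h{10},\quad\lambda_V=a+\tfrac h{10},\quad\lambda_H=p+q,$$
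and $\gamma_Y=2$, except that $\gamma_H=3$. Thus, for a martingale $M=M_Y$,
$$Y(t)-Y(s)=Z(s,t)+\gamma_Y\int_s^t\mathbf 1\{Y=0\},\qquad Z(s,t)=\int_s^t(\lambda_Y-\gamma_Y)+M(t)-M(s).\tag{4}$$
This gives the reflection formula
$$Y(t)=\max\Bigl\{Y(0)+Z(0,t),\ \sup_{0\le s\le t}Z(s,t)\Bigr\}.\tag{5}$$
Indeed, "$\ge$" is immediate from (4). If $Y$ has no zero in $[0,t]$, the first entry gives equality. Otherwise, apply (4) with $s$ running through zeros of $Y$ that approach the supremum of its zeros in $[0,t]$.

We compare $Y$ with a deterministic queue $w_Y$ that receives the same mean input. Set
$$F_Y(s,t)=\int_s^t(\lambda_Y-2)\quad(Y\ne H),\qquad F_H(s,t)=\int_s^t\bigl(p+q-\tfrac52\bigr).$$
The deterministic hub is deliberately slower than the real one, because only an upper bound is needed there. Let $w_Y(0)\in[0,1]$ be the value of $Y$ at the point $c(\varphi_0)$, and define $w_Y$ by the case $r=0$ of
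$$w_Y(t)=\max\Bigl\{w_Y(r)+F_Y(r,t),\ \max_{r\le s\le t}F_Y(s,t)\Bigr\}.\tag{6}$$
Since $F_Y$ is additive over intervals, (6) then holds for every $r\in[0,t]$. The function $w_Y$ is nonnegative and Lipschitz with an absolute constant.

Finally, put
$$D=|X(0)-c(\varphi_0)|,\qquad \xi_t=D\,\mathbf 1\{D>t/10-3\},\qquad \eta(t)=K_0\kappa+|\mu-1|+\mathbb E\xi_t,$$
where $K_0$ is the constant of the next lemma. The function $\eta$ is nonincreasing, and
$$\delta\le\eta(0)\le K_0\kappa+2\delta,\qquad \lim_{t\to\infty}\eta(t)=K_0\kappa+|\mu-1|.\tag{7}$$

**Lemma 1 (concentration).** *There is a constant $K_0>0$ such that, for all $t\ge0$ and $Y\in\{P,Q,U,V\}$,*
$$\mathbb E|Y(t)-w_Y(t)|\le\eta(t),\qquad m_H(t)\le w_H(t)+\eta(t).\tag{8}$$
*Moreover, for these $Y$ and $0\le r\le t$,*
$$m_Y>\eta(r)\ \text{ on }(r,t)\quad\Longrightarrow\quad\int_r^t\Pr(Y=0)\le\eta(r).\tag{9}$$

*Proof.* **The noise.** Fix $t$ and one of the five processes $Y$. For $u\ge1$, let $S_u$ be the supremum of $|M(t)-M(s)|$ over $(t-u)_+\le s\le t$. The jumps of $M$ have size at most $1/N$, and their number in this interval is dominated by a Poisson variable of mean $54Nu$. The Burkholder–Davis–Gundy inequality therefore gives $\mathbb ES_u^4=O(\kappa^4u^2)$. Put
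$$R=S_1+\sum_{u=1,2,4,8,\dots}(S_{2u}-\kappa u)_+ .$$
Since $(x-y)_+\le x^4/y^3$ for $x\ge0$ and $y>0$, the term indexed by $u$ has expectation $O(\kappa/u)$. Hence
$$\mathbb ER=O(\kappa),\qquad |M(t)-M(s)|\le R+\kappa(t-s)\quad(0\le s\le t).\tag{10}$$
For the second bound, use $S_1$ if $t-s\le1$, and otherwise the term with $u<t-s\le2u$.

**The priority servers.** By (3),
$$a[s,t]=m_A(s)-m_A(t)+\tfrac12h[s,t]\le2+\tfrac32(t-s),$$
and the same bound holds for $b$. As $h/10\le3/10$, we obtain the underload bound
$$F_Y(s,t)\le2-(t-s)/5\qquad(Y\ne H).\tag{11}$$

Compare (5) with the case $r=0$ of (6), entry by entry. Say that the first entry has *age* $t$, and that the entry indexed by $s$ has age $t-s$.

- Corresponding entries of age at most $30$ differ by at most $R+30\kappa+\xi_t$. This follows from (10), because $|Y(0)-w_Y(0)|\le D$, and $\xi_t=D$ for $t\le30$.
- An entry of (6) of age $u>30$ is at most $3-u/5<0$, by (11). It does not affect the maximum $w_Y(t)\ge0$.
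- An entry of (5) of age $u>30$ is at most $R+3-u/10$, plus $D$ if it is the first entry. In either case it is at most $R+\xi_t$.

Thus $|Y(t)-w_Y(t)|\le R+30\kappa+\xi_t$. Taking expectations gives the first part of (8).

**The hub.** Here (10) gives
$$Z(s,t)\le F_H(s,t)+R-(\tfrac12-\kappa)(t-s)\le w_H(t)+R-\tfrac25(t-s).$$
Since $H(0)\le D$, formula (5) yields
$$H(t)\le w_H(t)+R+(D-2t/5)_+\le w_H(t)+R+\xi_t.$$
This proves the second part of (8).

**Idle time.** Under the hypothesis of (9), the bound (8) gives $w_Y>0$ on $(r,t)$. For $r<s\le t'<t$ we then have $F_Y(s,t')<w_Y(s)+F_Y(s,t')\le w_Y(t')$. So at time $t'$ the first entry of (6) is the maximum. Letting $t'\uparrow t$ gives $w_Y(t)-w_Y(r)=F_Y(r,t)$. Subtract this from the expectation of (4):
$$2\int_r^t\Pr(Y=0)=(m_Y-w_Y)(t)-(m_Y-w_Y)(r)\le2\eta(r).\qquad\blacksquare$$

## 3. The means follow the cycle

Measure the error at time $t$ relative to phase $\psi$ by
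$$\Delta(t,\psi)=|m(t)-c(\psi)|+w_H(t).$$
By (8), $\mathbb E|Y-m_Y|\le2\eta$ for $Y=P,Q,U,V$, and $\mathbb E|H-m_H|\le2m_H\le2w_H+2\eta$. Since $A=5(U-Q)$ and $B=5(V-P)$, it follows that
$$\mathbb E|X(t)-c(\psi)|=O\bigl(\Delta(t,\psi)+\eta(t)\bigr).\tag{12}$$
It therefore suffices to control $\Delta$. We use three relations read off from the table:
$$2-p=2\Pr(P=0),\qquad b\le10\Pr(P=0),\qquad a+5q=10\Pr(U>0).\tag{13}$$

**Lemma 2 (tracking).** *There is a constant $K_1\ge1$ such that, for all $r\ge0$, $\psi\in\mathbb R$ and $0\le t\le2$,*
$$\Delta(r+t,\psi+t)\le K_1\bigl(\Delta(r,\psi)+\eta(r)\bigr).$$

*Proof.* Cutting $[\psi,\psi+t]$ at the integers produces at most three pieces. By symmetry, it is thus enough to treat $0\le\psi\le\psi+t\le1$. Write $\eta=\eta(r)$ and $\theta=\Delta(r,\psi)+\eta$, and measure time from $r$. Since $m$, $w_H$ and $c$ are Lipschitz with absolute constants, we may assume $\theta\le1/20$. Let
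$$\tau=\min\bigl\{1-\psi,\ \inf\{t\ge40\theta:\ m_P(t)\le\eta\}\bigr\}.$$
By (9), $\int_0^\tau\Pr(P=0)\le40\theta+\eta\le41\theta$.

Write $\approx$ for equality up to $O(\theta)$, uniformly for $0\le s\le t\le\tau$. Using (3), (6) and (8), we determine the five means in turn.

1. By (13), $p[0,t]\approx2t$ and $b[0,t]\approx0$. Since $m_Q(t)+q[0,t]=m_Q(0)+b[0,t]$, both $m_Q(t)\approx0$ and $q[0,t]\approx0$.
2. Since $F_H(s,t)\le q[s,t]$, we get $w_H(t)\approx0$ and $m_H(t)\approx0$. Hence $h[0,t]\approx p[0,t]+q[0,t]\approx2t$.
3. Next, $m_B(t)=m_B(0)+\frac12h[0,t]-b[0,t]\approx\psi+t$.
4. By steps 1 and 2, $F_U(s,t)\approx-\frac95(t-s)$. Hence
$$m_A(t)\approx5w_U(t)\approx(5w_U(0)-9t)_+\approx(1-9(\psi+t))_+ .$$
5. Finally, $|m(t)|=\mu\approx1=|c(\psi+t)|$, so $m_P(t)\approx c_P(\psi+t)$.

Thus $\Delta(t,\psi+t)=O(\theta)$ on $[0,\tau]$. By Lipschitz continuity, it remains to show that $1-\psi-\tau=O(\theta)$.

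Suppose that $\tau<1-\psi$. Then $\tau\ge40\theta$ and $m_P(\tau)\le\eta$, so step 5 gives
$$\min\{8(\psi+\tau),\ 1-\psi-\tau\}=O(\theta).$$
If $\psi+\tau>1/20$, this minimum is at least $\frac25(1-\psi-\tau)$, and we are done.

Suppose instead that $\psi+\tau\le1/20$. On $[0,\tau]$ we have
$$m_A\ge1-9\psi-\theta-10\tau\ge\tfrac12-\theta>5\eta,$$
so $m_U>\eta$. By (9), $\int_0^\tau\Pr(U=0)\le\eta$. Now consider $g=m_P-5m_B-5m_Q$. Initially $g(0)\ge3\psi-5\theta\ge-5\theta$. By (3) and (13),
$$g'=a+5q-p-\tfrac52h\ \ge\ \tfrac12-10\Pr(U=0).$$
Therefore $m_P(\tau)\ge g(\tau)\ge-5\theta+20\theta-10\eta>\eta$, a contradiction. $\blacksquare$

In the middle of each half-cycle, one priority server and the hub both drain. This erases the accumulated error, up to a shift of phase. The point of the next lemma is that its final bound does not involve $\beta$.

**Lemma 3 (reset).** *Let $j\in\mathbb Z$ and $r\ge0$. Suppose that $\eta(r)\le1/10$ and that*
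$$\Delta(r+t,\ j+\tfrac14+t)\le\beta\le\tfrac1{10}\qquad(0\le t\le\tfrac12).$$
*Then there is a phase $\psi$ with $|\psi-(j+\frac34)|\le\beta$ and $\Delta(r+\frac12,\psi)\le176\,\eta(r)$.*

*Proof.* Write $\eta=\eta(r)$. By symmetry take $j=0$, and relabel the time interval as $[\frac14,\frac34]$. On this interval $c(t)=(0,0,t,1-t,0)$, so $m_P\ge\frac14-\frac1{10}>\eta$. By (9) and (13),
$$b[\tfrac14,\tfrac34]\le10\eta .$$

*First $U$ drains.* On our interval $F_U(s,t)\le10\eta-(t-s)$, and $w_U(\frac14)\le\beta+\eta<\frac14$. By (6), $w_U\le10\eta$ on $[\frac12,\frac34]$. Hence $m_U\le11\eta$ there, and
$$q[\tfrac12,\tfrac34]\le m_Q(\tfrac12)+b[\tfrac12,\tfrac34]\le21\eta .$$

*Then the hub drains.* On $[\frac12,\frac34]$ we have $F_H(s,t)\le21\eta-(t-s)/2$, and $w_H(\frac12)\le\beta<\frac18$. By (6), $w_H(\frac34)\le21\eta$.

At time $\frac34$ we therefore have
$$m_H+m_A+m_Q\le22\eta+5m_U\le77\eta .$$
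Choose $\psi=m_B(\frac34)$. Then $|\psi-\frac34|\le\beta$, so $c(\psi)=(0,0,\psi,1-\psi,0)$. Conservation of mass gives $|m_P(\frac34)-(1-\psi)|\le|\mu-1|+77\eta\le78\eta$. Altogether, $\Delta(\frac34,\psi)\le(77+78+21)\eta=176\eta$. $\blacksquare$

## 4. Proof of Theorem 1

By symmetry and periodicity, assume $\varphi_0\in[0,1)$. Using (7), choose $\varepsilon_0\le1/10$ so small that $177K_1\eta(0)\le1/10$. Put $t_{-1}=t_0=0$ and $\psi_0=\varphi_0$. We construct increasing times $t_k$ and phases $\psi_k$, for $k\ge0$, such that
$$\psi_k\in[k,k+1),\qquad\Delta(t_k,\psi_k)\le176\,\eta(t_{k-1}).\tag{14}$$
This holds for $k=0$, because $\Delta(0,\varphi_0)\le\delta\le\eta(0)$.

Given (14), set
$$\ell_k=k+\tfrac74-\psi_k\in(\tfrac34,\tfrac74],\qquad t_{k+1}=t_k+\ell_k,\qquad\beta_k=177K_1\eta(t_{k-1})\le\tfrac1{10}.$$
Lemma 2 gives
$$\Delta(t_k+t,\psi_k+t)\le\beta_k\qquad(0\le t\le\ell_k).\tag{15}$$
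So Lemma 3 applies with $j=k+1$ and $r=t_{k+1}-\frac12\ge t_k$. It provides $\psi_{k+1}$ with
$$|\psi_{k+1}-(k+\tfrac74)|\le\beta_k,\qquad\Delta(t_{k+1},\psi_{k+1})\le176\,\eta(t_k).$$
This proves (14) for $k+1$. Note that $t_k\to\infty$.

Let $\varphi$ interpolate the values $\varphi(t_k)=\psi_k$ linearly. Between $t_k$ and $t_{k+1}$,
$$|\varphi(t)-(\psi_k+t-t_k)|\le\beta_k,\qquad|\varphi'(t)-1|\le\tfrac43\beta_k .$$
Since $c$ is Lipschitz, (12) and (15) give
$$\mathbb E|X(t)-c(\varphi(t))|=O\bigl(\eta(t_{k-1})\bigr)\qquad(t_k\le t\le t_{k+1}).$$
By (7), this proves (1), (2) and the bound on $\varphi'$, with an absolute constant $K$.

Finally, decrease $\varepsilon_0$ so that $K\varepsilon_0\le1/3$. Then $\varphi$ increases to infinity, and it passes through the positive integers $n$ at times $s_n\to\infty$. The $A$-coordinate of $c(n)$ is $1$ for even $n$ and $0$ for odd $n$. By (1), the expectation $\mathbb E\min\{A(s_n),1\}$ is at least $2/3$ for even $n$ and at most $1/3$ for odd $n$. Hence the law of $X(t)$ has no weak limit. $\blacksquare$

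**Remark.** If $\mu=1$, then (2) and Markov's inequality give
$$\Pr\bigl(|X(s_n)-c(n)|\ge N^{-1/4}\bigr)\le2KN^{-1/4}\qquad\text{for all large }n.$$
So the law concentrates alternately near $c(0)$ and $c(1)$, with errors that vanish as $N\to\infty$ even when the initial error $\delta$ is fixed. This recovers, with explicit rates, the assertion about $\nabla_\infty^N$ in the preliminary form of the main result [1, Theorem 1].

## References

Section and theorem numbers for [1] refer to the arXiv version.

[1] A. Rybko, S. Shlosman, A. Vladimirov, *Spontaneous resonances and the coherent states of the queuing networks*, J. Stat. Phys. 134 (2009), 67–104; arXiv:0708.3073.

[2] A. Rybko, S. Shlosman, *Phase transitions in the queuing networks and the violation of the Poisson hypothesis*, Mosc. Math. J. 8 (2008), 159–180.

[3] A. Rybko, S. Shlosman, A. Vladimirov, *Absence of breakdown of the Poisson hypothesis I. Closed networks at low load*, Markov Process. Related Fields 16 (2010), 267–285; arXiv:0811.3577.

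[4] P. R. Kumar, T. I. Seidman, *Dynamic instabilities and stabilization methods in distributed real-time scheduling of manufacturing systems*, IEEE Trans. Automat. Control 35 (1990), 289–298.

[5] A. N. Rybko, A. L. Stolyar, *Ergodicity of stochastic processes describing the operation of open queueing networks*, Problems Inform. Transmission 28 (1992), 199–220.

[6] A. V. Skorokhod, *Stochastic equations for diffusion processes in a bounded region*, Theory Probab. Appl. 6 (1961), 264–274.

[7] R. M. Loynes, *The stability of a queue with non-independent inter-arrival and service times*, Proc. Cambridge Philos. Soc. 58 (1962), 497–520.

[8] A. Mandelbaum, W. A. Massey, *Strong approximations for time-dependent queues*, Math. Oper. Res. 20 (1995), 33–64.

[9] P. Protter, *Stochastic Integration and Differential Equations*, 2nd ed., Springer, 2004.
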